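# Input-Feedforward-Passivity-Based Global Stability of Scalable Congestion Control With Heterogeneous Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual congestion controller of Paganini, Doyle and Low is locally stable for all topologies, capacities and delays when its gain is below a universal constant. We show that a universal constant also guarantees global stability. First, each source, together with its round-trip delay, is shown to be input feedforward passive (IFP) with a signal-dependent index, and the links are shown to compensate this index. As a result, the unmodified controller converges from every initial condition whenever its gains are at most $2/3$. This bound is independent of the network and of the peak rates, and no bound above $\pi/2$ is possible. Convergence is exponential, without rank or strict complementarity conditions. Second, limiting the speed at which prices rise extends global stability to every gain below $1$, with the same equilibria and linearization. Two examples illustrate the results.

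## I. Introduction

Congestion control can be viewed as a distributed algorithm that maximizes network utility, with rates set by the sources and prices set by the links [2], [3]. Its main difficulty is that each source acts with its own round-trip delay. For linearized models, this difficulty was resolved by decentralized conditions that do not deteriorate with network size [4]–[8]. In particular, Paganini, Doyle and Low [7] proposed a protocol with one dimensionless gain $\alpha_i$ per source and the design range $0<\alpha_i<1$. Under a rank condition, it is locally stable in every network for $\alpha_i<\pi/2$ [8].

The global behavior is less well understood. Stability without delays was proved in [9], [10], and single-link models with delays were studied in [11]–[13]. For general networks, there are small-step and small-gain results [3], [14], and delay-independent results that restrict the utility and price functions [15], [16]. Closest to this work are the Lyapunov–Krasovskii analyses in [17], [18] and the use of trajectory bounds in [19]. These approaches control the slope of the demand curves through an upper bound on the rates, so the admissible gain depends on the network data. To our knowledge, the following question has remained open since [7]: *is there one positive gain for which the protocol is globally stable in every network?*

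We approach this question through an idea of Li, Chesi and Hong [1]. They split a distributed optimization algorithm into agents that lack passivity, measure each shortage by an IFP index, and cover it with the excess passivity of the coupling. A Cauchy–Schwarz inequality then reduces stability to one local condition per agent. Their setting has no delays, but delayed integrators are also known to be IFP [20]. A constant index is not enough here, because the shortage of a source grows with its rate.

In this paper, we let the index depend on the signals and replace the Cauchy–Schwarz inequality by Jensen's inequality. First, we answer the question affirmatively with the gain $2/3$, for a class of utilities that includes those of [7], and we prove exponential convergence. Second, we cover the whole design range of [7] by a saturation at the links.

Several ingredients are borrowed. The dual function serves as a Lyapunov function in [9], and it is combined with delay integrals in [17], [18]. Aligning signals by their forward and backward delays comes from the linear theory [5]–[7]. Deriving a linear rate from an error bound follows [21], [22]. The new ingredients are the supply rate shared by links and sources, and the storage functional that certifies it.

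Section II sets up the problem. Section III analyzes the dual algorithm, and Section IV its slope-limited version. Section V gives examples, and Section VI concludes. The longer proofs are in the Appendix.

## II. Preliminaries and Problem Formulation

### A. Notation

Vector inequalities are componentwise, $\|\cdot\|$ is the Euclidean norm, and $\operatorname{dist}$ is the associated distance to a set. The projection $[a]^+_p$ equals $a$ if $p>0$ and $\max\{a,0\}$ if $p=0$. Relations involving time derivatives hold almost everywhere (a.e.).

### B. Network Model

Let $\mathcal N$ and $\mathcal L$ be finite sets of sources and links. Source $i$ uses a nonempty set of links $\mathcal L_i$. Link $l$ has capacity $c_l>0$ and is used by a nonempty set of sources $\mathcal N_l$. The routing matrix $R$ has $R_{li}=1$ if $l\in\mathcal L_i$, and $R_{li}=0$ otherwise.

For $l\in\mathcal L_i$, the forward and backward delays $\tau^f_{li},\tau^b_{li}\ge0$ are constant and add up to the round-trip time:
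$$\tau^f_{li}+\tau^b_{li}=\tau_i>0 .$$
Put $T=2\max_i\tau_i$. Given rates $x_i$ and prices $p_l$, the link loads and route prices are
$$y_l(t)=\sum_{i\in\mathcal N_l}x_i(t-\tau^f_{li}),\qquad q_i(t)=\sum_{l\in\mathcal L_i}p_l(t-\tau^b_{li}).\tag{1}$$

### C. Passivity

**Definition 1.** A system with input $v$ and output $z$ is *IFP with index $\nu$* if it has a storage functional $S$, locally absolutely continuous along trajectories, such that
$$\dot S\le zv-\nu v^2 .\tag{2}$$

Equivalently, the system is passive from $v$ to the feedforward output $z-\nu v$. A negative index is a shortage of passivity. Unlike [1], we allow $\nu$ to depend on the signals. We also allow storage functionals of either sign, and prove a lower bound for their sum.

### D. Problem Formulation

The network should solve
$$\max_x\ \sum_{i\in\mathcal N}U_i(x_i)\quad\text{subject to}\quad Rx\le c,\quad 0<x_i\le\bar x_i,\tag{3}$$
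where $\bar x_i<\infty$ is the peak rate of source $i$.

**Assumption 1.** Each $U_i$ is $\mathcal C^2$ on $(0,\bar x_i]$, with $U_i'\ge0$ and $-xU_i''(x)\ge\mu_i$ for some $\mu_i>0$.

For $q\ge0$, the demand $D_i(q)$ is the maximizer of $U_i(x)-qx$ on $(0,\bar x_i]$. It equals $\bar x_i$ on $[0,U_i'(\bar x_i)]$ and is the inverse of $U_i'$ beyond that interval. Thus $D_i$ is positive, nonincreasing and tends to zero. Moreover, $\ln D_i$ is $1/\mu_i$-Lipschitz and $D_i$ is $\bar x_i/\mu_i$-Lipschitz.

Up to a constant, the dual function of (3) is
$$W(p)=c^Tp+\sum_{i\in\mathcal N}\Psi_i\big((R^Tp)_i\big),\qquad \Psi_i(q)=-\int_0^qD_i(\xi)\,d\xi .\tag{4}$$
It is convex on $\{p\ge0\}$, with gradient $c-RD(R^Tp)$, where $D$ stacks the demands. It is coercive on this set because $\Psi_i(q)/q\to0$. Let $W^*$ be its minimum and $\mathcal P^*$ its set of minimizers.

## III. IFP-Based Analysis of the Dual Algorithm

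### A. The Dual Algorithm

We study the continuous-time form of the algorithm in [3].

> **Algorithm 1: Dual Congestion Control**
>
> **Initialization:** Choose link gains $\kappa_l>0$ and any continuous price history $p\ge0$ on $[-T,0]$.
>
> **Dynamics for source $i$ and link $l$:**
> $$x_i(t)=D_i(q_i(t)),\qquad \dot p_l(t)=\kappa_l\left[\frac{y_l(t)}{c_l}-1\right]^+_{p_l(t)}.\tag{5}$$

Solutions are understood in the reflected sense:
$$p_l(t)=\xi_l(t)+\max_{0\le s\le t}\max\{0,-\xi_l(s)\},\qquad \xi_l(t)=p_l(0)+\kappa_l\int_0^t\Big(\frac{y_l(s)}{c_l}-1\Big)ds .$$
The reflection map is $2$-Lipschitz in the supremum norm, and the demands are bounded and Lipschitz. Picard iteration therefore gives a unique global solution. It is Lipschitz for $t\ge0$ and depends continuously on the history over bounded time intervals.

Write $w_l=\dot p_l/\kappa_l$. At a.e. $t\ge0$,
$$\text{either}\quad w_l=y_l/c_l-1,\qquad\text{or}\quad w_l=0,\ \ p_l=0,\ \ y_l\le c_l .\tag{6}$$
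In particular, $1+w_l\ge\min\{1,y_l/c_l\}>0$ and $w_l\le\sum_{i\in\mathcal N_l}\bar x_i/c_l$.

Define the loop gain of source $i$ by
$$\alpha_i=\frac{\tau_iK_i}{\mu_i},\qquad K_i=\sum_{l\in\mathcal L_i}\kappa_l .\tag{7}$$

**Remark 1.** The protocol of [7] is Algorithm 1 with
$$\kappa_l=1,\qquad D_i(q)=\bar x_i\exp\Big(-\frac{\alpha_iq}{M_i\tau_i}\Big).\tag{8}$$
Its utility is $U_i(x)=\mu_ix(1-\ln(x/\bar x_i))$ with $\mu_i=M_i\tau_i/\alpha_i$. We take $M_i=|\mathcal L_i|$, so that the gains in (7) and (8) agree. A larger $M_i$ only lowers the loop gain. The local theory needs to count only the links saturated at equilibrium, whereas we count every link of the route that can carry a price.

**Lemma 1.** *Under Assumption 1, the equilibrium prices of Algorithm 1 are exactly the points of $\mathcal P^*$. For every $p\in\mathcal P^*$, the vector $D(R^Tp)$ is the unique solution $x^*$ of (3).*

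*Proof.* Let $x=D(R^Tp)$. Both the equilibrium condition and the optimality condition for $W$ read
$$p\ge0,\qquad Rx\le c,\qquad p^T(c-Rx)=0 .\tag{9}$$
If (9) holds, then every feasible $x'$ satisfies
$$\sum_iU_i(x_i')\le\sum_iU_i(x_i')+p^T(c-Rx')\le\sum_iU_i(x_i)+p^T(c-Rx)=\sum_iU_i(x_i).$$
Uniqueness follows from strict concavity. ∎

### B. Input Feedforward Passivity of the Sources

For $t\ge T/2$, take the normalized slope of the route price as the input of source $i$:
$$v_i(t)=\frac{\dot q_i(t)}{K_i}=\sum_{l\in\mathcal L_i}\frac{\kappa_l}{K_i}\,w_{li}(t),\qquad w_{li}(t)=w_l(t-\tau^b_{li}).\tag{10}$$
This is a convex combination, so $v_i>-1$. For a parameter $\theta\in(0,1)$ and $v>-1$, define
$$\phi(v)=\frac v{1+v},\qquad m(v)=\frac v{1+\theta v},\qquad h(v)=v-m(v)=\frac{\theta v^2}{1+\theta v}.\tag{11}$$
Note that $\phi<1$, $h\ge0$, and
$$m(v)-\phi(v)=\frac{(1-\theta)v^2}{(1+v)(1+\theta v)}\ge0 .$$

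Both cases of (6) give $c_lw_l=y_l\phi(w_l)$. Hence
$$\frac d{dt}(c_lp_l)\le\kappa_ly_l\phi(w_l)=\kappa_ly_lw_l-\frac{\kappa_ly_l}{1+w_l}\,w_l^2 .\tag{12}$$
Equality holds here, but only the inequality will be used. The last term is the excess passivity of the link. The next lemma shows that the shortage of a source has the same form.

**Lemma 2.** *Suppose Assumption 1 holds and $\alpha_i\le2/3$. Let $\theta=2/3$ and*
$$S_i(t)=\Psi_i(q_i(t))+K_i\int_{t-\tau_i}^t\frac{s-t+\tau_i}{\tau_i}\,x_i(s)\,h(v_i(s))\,ds .\tag{13}$$
*There is an absolute constant $\delta>0$ such that, for a.e. $t\ge T$,*
$$\dot S_i\le-K_ix_i(t-\tau_i)\,\phi(v_i)-\delta K_i\,\underline x_i\,\big(m(v_i)-\phi(v_i)\big),\tag{14}$$
*where $\underline x_i(t)$ is the minimum of $x_i$ on $[t-\tau_i,t]$. In particular, the source is IFP from $v_i$ to $z_i=-K_ix_i(t-\tau_i)$ with index $\nu_i=z_i/(1+v_i)$.*

*Proof.* See Appendix A. ∎

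**Remark 2.** The passivated output is $z_i-\nu_iv_i=-K_ix_i(t-\tau_i)/(1+v_i)$. On a single link with a positive price, $1+v_i$ is the ratio of load to capacity. The input feedforward thus replaces the rate that the source sends by its proportional share of the capacity.

### C. Algorithm Over Arbitrary Networks

**Theorem 1.** *Suppose Assumption 1 holds and*
$$\tau_i\sum_{l\in\mathcal L_i}\kappa_l\le\frac23\,\mu_i\qquad\text{for all }i\in\mathcal N .\tag{15}$$
*Then every solution of Algorithm 1 is bounded, $x(t)\to x^*$, and $\operatorname{dist}(p(t),\mathcal P^*)\to0$.*

*Proof.* Let the initial history satisfy $\|p\|\le\rho$. Throughout, $C$ denotes positive constants that depend only on $\rho$ and on the data of the network and the algorithm. For $t\ge T$, define
$$V=\sum_lc_lp_l+\sum_iS_i-\sum_l\sum_{i\in\mathcal N_l}\kappa_l\int_{t-\tau^b_{li}}^tx_i(s-\tau^f_{li})\,\phi(w_l(s))\,ds .\tag{16}$$
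The integrands are locally bounded, so $V$ is locally Lipschitz.

By (1), the derivative of the last term in (16), including its sign, is
$$-\sum_l\kappa_ly_l\phi(w_l)+\sum_ix_i(t-\tau_i)\sum_{l\in\mathcal L_i}\kappa_l\phi(w_{li}).$$
The first sum cancels the supply in (12). For the second sum, we use the identity
$$\phi(w)=\phi(v)+\frac{w-v}{(1+v)^2}-\frac{(w-v)^2}{(1+v)^2(1+w)}$$
with $w=w_{li}$ and $v=v_i$. The linear terms add up to zero by (10), and the terms $\phi(v_i)$ cancel the supply in (14). Therefore
$$\dot V\le-\sum_i\left[x_i(t-\tau_i)\sum_{l\in\mathcal L_i}\frac{\kappa_l(w_{li}-v_i)^2}{(1+v_i)^2(1+w_{li})}+\frac{\delta(1-\theta)K_i\,\underline x_i\,v_i^2}{(1+v_i)(1+\theta v_i)}\right]\le0 .\tag{17}$$

Next we bound the solution. Since $\|\dot p\|\le C$, we have $\|p\|\le C$ on $[-T,T]$. It follows that $1+w_l\ge1/C$ on $[0,T]$, and hence $V(T)\le C$.

For $t\ge T$, we have $|q_i(t)-(R^Tp(t))_i|\le C$. Together with $\phi<1$, $h\ge0$ and $x_i\le\bar x_i$, this gives $V(t)\ge W(p(t))-C$. Coercivity of $W$ then yields
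$$\|p\|\le C,\qquad x_i\ge1/C,\qquad 1/C\le1+w_l\le C\tag{18}$$
for $t\ge0$. In particular, $V$ is bounded below.

Now insert (18) into (17) and use $w_{li}^2\le2(w_{li}-v_i)^2+2v_i^2$. We obtain $\dot V\le-C^{-1}\sum_i\sum_{l\in\mathcal L_i}w_{li}^2$. Every link is used by some source, so
$$\int_{t_1}^{t_2-T}\|w(s)\|^2ds\le C\big(V(t_1)-V(t_2)\big),\qquad T\le t_1\le t_2-T .\tag{19}$$
Thus $w$ is square integrable.

Finally, let $p(t_k)\to p^\infty$ with $t_k\to\infty$. By the Cauchy–Schwarz inequality, $p(t_k+s)\to p^\infty$ uniformly for $s\in[-T,1]$. Hence $y(t_k+s)\to y^\infty=RD(R^Tp^\infty)$ uniformly for $s\in[0,1]$.

Suppose that $y_l^\infty>c_l$, or that $y_l^\infty<c_l$ and $p_l^\infty>0$. Then (6) keeps $|w_l|$ away from zero on $[t_k,t_k+1]$ for all large $k$, which contradicts square integrability. So every limit point satisfies (9). Since $x(t)-D(R^Tp(t))\to0$, Lemma 1 completes the proof. ∎

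The same functional gives a rate. It also shows that the prices converge when the optimal prices are not unique.

**Theorem 2.** *Under the conditions of Theorem 1, every point of $\mathcal P^*$ is Lyapunov stable. For every $\rho>0$, there are $C,\epsilon>0$ such that each solution with initial history bounded by $\rho$ satisfies*
$$\|x(t)-x^*\|+\|p(t)-p^\infty\|\le Ce^{-\epsilon t},\qquad t\ge0,$$
*for some $p^\infty\in\mathcal P^*$.*

*Proof.* See Appendix B. ∎

**Corollary 1.** *If $0<\alpha_i\le2/3$ for all $i$, the protocol (8) has the properties in Theorems 1 and 2 for all routes, capacities, peak rates and delays. If the optimal price is unique, it is globally asymptotically stable.*

### D. Discussion on the Gain

Condition (15) involves only the round-trip time of a source, its utility, and the link gains along its route. It has the form of the local condition in [8], with a smaller constant.

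The constant can be improved by at most the factor $3\pi/4<2.4$. Indeed, take one link and one source in (8), with $\bar x>c$. Near the equilibrium, $u=\ln(x/c)$ obeys Wright's equation
$$\dot u(t)=-\frac{\alpha}{\tau}\big(e^{u(t-\tau)}-1\big),$$
whose zero solution is unstable for $\alpha>\pi/2$ [23].

It is instructive to compare with a constant index. The slope of $D_i$ is at most $\bar x_i/\mu_i$, which leads to the index $-\alpha_iK_i\bar x_i$. The excess in (12) equals $\kappa_lc_lw_l^2$, and $K_iv_i^2\le\sum_{l\in\mathcal L_i}\kappa_lw_{li}^2$. Balancing these terms as in [1] asks for
$$\sum_{i\in\mathcal N_l}\alpha_i\bar x_i<c_l\qquad\text{for all }l\in\mathcal L .\tag{20}$$
This shows the dependence on rate bounds that arises in arguments based on a worst-case slope. In (17), the shortage and the excess are weighted by the same actual rate, so no such bound enters the gain condition.

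## IV. Slope-Limited Dual Algorithm

### A. Limiting the Input

The worst case in the proof of Lemma 2 is $v_i\to\infty$. The links can exclude this case by a local saturation.

> **Algorithm 2: Slope-Limited Dual Congestion Control**
>
> **Initialization:** As in Algorithm 1, with an additional constant $\bar w>0$.
>
> **Dynamics for source $i$ and link $l$:**
> $$x_i(t)=D_i(q_i(t)),\qquad \dot p_l(t)=\kappa_l\left[\min\Big\{\frac{y_l(t)}{c_l}-1,\ \bar w\Big\}\right]^+_{p_l(t)}.$$

Well-posedness follows as before. The two algorithms have the same equilibria and coincide near them. The alternatives in (6) are joined by a third one,
$$w_l=\bar w\le y_l/c_l-1 .\tag{21}$$
In this case $c_lw_l\le y_l\phi(w_l)$, so (12) still holds. Moreover, $v_i\le\bar w$ by (10).

**Lemma 3.** *Suppose Assumption 1 holds, $\alpha_i\le\alpha<1$ and $0<\bar w\le4(1-\alpha)$. Then (14) holds along Algorithm 2, with $\theta=1/2$ and a constant $\delta>0$ depending only on $\alpha$ and $\bar w$.*

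*Proof.* See Appendix A. ∎

### B. Algorithm Over Arbitrary Networks

**Theorem 3.** *Suppose Assumption 1 holds, $\alpha_i\le\alpha<1$ for all $i$, and $0<\bar w\le4(1-\alpha)$. Then the conclusions of Theorems 1 and 2 hold for Algorithm 2.*

*Proof.* Use (16) with $\theta=1/2$. The derivation of (17)–(19) needs only (12), (14), the bound $1+w_l\ge\min\{1,y_l/c_l\}$, and an upper bound on $w_l$. All of these remain valid.

The alternatives (6) are used twice more: to identify the limit points, and to derive (28) in Appendix B. In case (21), $w_l=\bar w$ is bounded away from zero, and $|y_l-c_l|\le C|w_l|$ because the loads are bounded. Both arguments therefore apply unchanged. ∎

For instance, the gain $0.9$ is admissible in every network if links treat any load above $140\%$ of capacity as $140\%$.

## V. Examples

**Example 1.** Let $n\ge2$ sources follow (8) with a common gain $\alpha$ and arbitrary round-trip times. They share one link of capacity $c$, and each can fill it alone, so $\bar x_i=c$. Condition (20) requires $\alpha<1/n$. Corollary 1 allows $\alpha=2/3$ for every $n$, and Theorem 3 allows any $\alpha<1$.

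**Example 2.** One might replace the peak rates in (20) by bounds on the actual loads. This example shows that loads can stay far above capacity for a long time.

Let one source follow (8) over $M\ge2$ links, with $c_1=1$ and $c_l=M$ for $l\ge2$. Put $\hat x=M^2/(2M-1)$, choose $P\ge2\tau M$, and consider
$$p_1(t)=P+(\hat x-1)t,\qquad p_l(t)=P-(1-\hat x/M)t\quad(l\ge2).$$
These prices are positive on $[-2\tau,P]$. Their slopes add up to zero, so $q$ is constant. Choose the peak rate so that $D(q)=\hat x$. The prices then solve (5) on $[0,P]$.

On this interval, which can be arbitrarily long, link 1 carries more than $M/2$ times its capacity. Corollary 1 still guarantees convergence with $\alpha=2/3$.

## VI. Conclusion

We have shown that the scalable dual congestion controller is globally stable under one universal gain bound, for arbitrary topologies and heterogeneous delays. The proof matches a signal-dependent IFP index of the sources with the excess passivity of the links. A slope limit extends the result to all gains below $1$.

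Some questions remain. For the unmodified protocol, the best universal constant lies in $[2/3,\pi/2]$, and we have not determined it. The gain condition is uniform over networks, but the constants in Theorem 2 are not claimed to be. The analysis concerns the fluid model with constant delays, and it does not cover controllers with dynamic source laws.

## Appendix

### A. Proof of Lemmas 2 and 3

Drop the index $i$ and let $\alpha\ge\alpha_i$. The function $\ln D$ is nonincreasing and $1/\mu$-Lipschitz, and $\dot q=Kv$. Hence, for a.e. $s$,
$$\dot x(s)=-\frac{a(s)}{\tau}\,x(s)v(s)\qquad\text{with }0\le a(s)\le\alpha .\tag{22}$$
Differentiating (13) gives
$$\frac{\dot S(t)}K=-x(t)\,m(v(t))-\frac1\tau\int_{t-\tau}^tx(s)h(v(s))\,ds .\tag{23}$$

*Step 1: A Young inequality.* For $\zeta\le1$, let $H(\zeta)=\theta^{-1}(1-\sqrt{1-\zeta})^2$. With $n=1+\theta v>0$,
$$\theta\big(\zeta v-h(v)\big)=2-\zeta-(1-\zeta)n-\frac1n\le2-\zeta-2\sqrt{1-\zeta}=\theta H(\zeta).$$
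Also, $H(\sigma\zeta)\le H(\zeta)$ for $\sigma\in[0,1]$. Therefore
$$\sigma\zeta v\le h(v)+H(\zeta),\qquad\sigma\in[0,1].\tag{24}$$

*Step 2: A comparison argument.* Fix $t$ and put $u=v(t)$. If $u=0$, then (14) follows from (23). Otherwise, suppose that $\alpha m(u)<1$, which is checked in Steps 3 and 4.

The numbers $\zeta_0=\alpha\phi(u)$ and $\zeta_1=\alpha m(u)$ have the sign of $u$, and $\zeta_0<\zeta_1$. So $H>0$ on $[\zeta_0,\zeta_1]$, and we can define
$$J(u)=\frac1\alpha\int_{\zeta_0}^{\zeta_1}\frac{d\zeta}{H(\zeta)} .$$
By separation of variables, the solution of
$$\dot\zeta=\frac{\alpha J(u)}{\tau}H(\zeta),\qquad\zeta(t-\tau)=\zeta_0,$$
is increasing and satisfies $\zeta(t)=\zeta_1$. By (22) and (24) with $\sigma=a/\alpha$,
$$-\frac d{ds}(\zeta x)=\frac a\tau\,\zeta vx-\dot\zeta x\le\frac\alpha\tau\,xh(v)-\Big(1-\frac1{J(u)}\Big)x\dot\zeta .$$
Assume that $J(u)\ge J_0>1$, and put $\delta=1-1/J_0$. Integrating over $[t-\tau,t]$ and dividing by $\alpha$ gives
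$$x(t-\tau)\phi(u)-x(t)m(u)\le\frac1\tau\int_{t-\tau}^txh(v)\,ds-\delta\,\underline x(t)\big(m(u)-\phi(u)\big).$$
Combined with (23), this is (14).

It remains to find $J_0$. Use $(1-\sqrt{1-\zeta})(1+\sqrt{1-\zeta})=\zeta$ and substitute $r=1/\zeta$ to obtain
$$J(u)=\frac\theta\alpha\int_{r_1}^{r_1+(1-\theta)/\alpha}\Big(1+\sqrt{1-1/r}\Big)^2dr,\qquad r_1=\frac1{\alpha u}+\frac\theta\alpha .\tag{25}$$

*Step 3: Lemma 2.* Take $\alpha=\theta=2/3$. Then $\alpha m(u)<1$ for all $u>-1$, and the interval in (25) has length $1/2$.

If $u<0$, then $r<0$ on this interval. The integrand is at least $4$, so $J(u)\ge2$.

If $u>0$, then $r_1>1$. The integrand is increasing on $[1,\infty)$, so
$$J(u)\ge J_0:=\int_1^{3/2}\Big(1+\sqrt{1-1/r}\Big)^2dr .$$
An antiderivative is $2r-\ln r+2\sqrt{r(r-1)}-2\ln(\sqrt r+\sqrt{r-1})$. Hence
$$J_0=1+\sqrt3-\ln\Big(3+\tfrac32\sqrt3\Big).$$
Since $e^{\sqrt3}>5.65>3+\tfrac32\sqrt3$, we have $1<J_0<2$. This proves Lemma 2.

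*Step 4: Lemma 3.* Take $\theta=1/2$ and $-1<u\le\bar w$. On the interval in (25),
$$1/r\le\alpha m(u)\le\alpha m(\bar w)<\alpha\bar w\le4\alpha(1-\alpha)=1-(2\alpha-1)^2 .$$
In particular, $\alpha m(u)<1$, and
$$J(u)\ge J_0:=\frac{\big(1+\sqrt{1-\alpha m(\bar w)}\big)^2}{4\alpha^2}>\frac{(1+|2\alpha-1|)^2}{4\alpha^2}\ge1 .$$
This proves Lemma 3. ∎

### B. Proof of Theorem 2

Constants $C$ and the notation $O(\cdot)$ are uniform over initial histories bounded by $\rho$. We use (18) throughout.

*Step 1: Quadratic growth.* Fix $p^*\in\mathcal P^*$, and let $q^*=R^Tp^*$ and $b=c-Rx^*\ge0$. By (4) and (9), every $p\ge0$ satisfies
$$W(p)-W^*=b^Tp+\sum_i\int_{q_i^*}^{(R^Tp)_i}\big(x_i^*-D_i(\xi)\big)\,d\xi .$$
Let $I_i=\{q\ge0:D_i(q)=x_i^*\}$, which is a point or a compact interval. The demand $D_i$ is constant on $[0,U_i'(\bar x_i)]$ and has a continuous negative derivative on $[U_i'(\bar x_i),\infty)$. Thus $|D_i(q)-x_i^*|\ge\operatorname{dist}(q,I_i)/C$ on bounded sets. The $i$th integral is therefore at least $\operatorname{dist}((R^Tp)_i,I_i)^2/C$ on such sets. It also follows that
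$$\mathcal P^*=\{p\ge0:\ b^Tp\le0,\ (R^Tp)_i\in I_i\text{ for all }i\}.$$

Hoffman's theorem [21] states that the distance to a nonempty polyhedron is at most a constant times the total violation of its defining inequalities. On bounded sets we also have $(b^Tp)^2\le Cb^Tp$. Consequently,
$$\operatorname{dist}(p(t),\mathcal P^*)^2\le C\big(W(p(t))-W^*\big).\tag{26}$$

*Step 2: Comparison of $V$ and $W$.* For $t\ge T$, put
$$G(t)=\int_{t-T}^t\|w(s)\|^2ds,\qquad\hat q=R^Tp(t),\qquad\hat x=D(\hat q).$$
On $[t-T,t]$, we have $\|p(s)-p(t)\|\le C\sqrt G$. Hence $|x_i(s)-\hat x_i|\le C\sqrt G$ on $[t-\tau_i,t]$. Since $\Psi_i'=-D_i$ is Lipschitz,
$$\Psi_i(q_i(t))-\Psi_i(\hat q_i)=\hat x_i\sum_{l\in\mathcal L_i}\kappa_l\int_{t-\tau^b_{li}}^tw_l\,ds+O(G).$$
Since $|\phi(w_l)-w_l|\le Cw_l^2$,
$$\int_{t-\tau^b_{li}}^tx_i(s-\tau^f_{li})\phi(w_l(s))\,ds=\hat x_i\int_{t-\tau^b_{li}}^tw_l\,ds+O(G).$$
The first-order terms cancel in (16), and the integral in (13) is $O(G)$. Therefore
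$$|V(t)-W(p(t))|\le CG(t).\tag{27}$$
As $G(t)\to0$ and $V$ is nonincreasing, the function $E=V-W^*$ is nonnegative and nonincreasing.

*Step 3: A bound on $E$.* Let $\tilde p$ be the point of $\mathcal P^*$ nearest to $p(t)$. In both cases of (6),
$$(c_l-y_l)(p_l-\tilde p_l)\le C|w_l|\,|p_l-\tilde p_l| .\tag{28}$$
Indeed, in the second case the left side is nonpositive. Moreover, $\|y(t)-R\hat x\|\le C\sqrt G$. Convexity of $W$ now gives
$$W(p(t))-W^*\le(c-R\hat x)^T(p(t)-\tilde p)\le C\big(\|w(t)\|+\sqrt{G(t)}\big)\|p(t)-\tilde p\| .$$
Together with (26) and (27), this yields, for a.e. $t\ge T$,
$$E(t)\le C\big(\|w(t)\|^2+G(t)\big).$$

*Step 4: Exponential decay and stability.* Let $t\ge2T$. Integrate the last bound over $[t,t+T]$, and use the monotonicity of $E$ and (19):
$$E(t+2T)\le E(t+T)\le C\int_{t-T}^{t+T}\|w\|^2ds\le C'\big(E(t-T)-E(t+2T)\big).$$
Thus $E$ contracts by the factor $C'/(1+C')$ over every interval of length $3T$. Since $E(T)\le C$, there is $\epsilon>0$ with $E(t)\le Ce^{-2\epsilon t}$.

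Applying (19) and the Cauchy–Schwarz inequality on unit intervals, and using $\|\dot p\|\le C$ on $[0,T]$, we get
$$\int_t^\infty\|\dot p(s)\|\,ds\le Ce^{-\epsilon t},\qquad t\ge0 .\tag{29}$$
So $p$ converges exponentially to a point $p^\infty$, which lies in $\mathcal P^*$ by (27). The bound on $x$ follows from Lemma 1 and the Lipschitz continuity of $D$.

Finally, fix $p^*\in\mathcal P^*$ and $\eta>0$. By (29), there is $t_1$ such that $\int_{t_1}^\infty\|\dot p\|\,ds\le\eta/2$ for all histories within distance $1$ of $p^*$. By continuous dependence, histories sufficiently close to $p^*$ give solutions within $\eta/2$ of $p^*$ on $[0,t_1]$. These solutions stay within $\eta$ of $p^*$ for all time. ∎
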